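\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,total={5.8in,7.8in}]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{teo}{Theorem}[section]

\title{Geodesic flows of compact higher genus surfaces without conjugate points factor onto time changes of hyperbolic geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Mamani's theorem that the geodesic flow of a compact higher genus surface without conjugate points has a time-preserving factor which is expansive, topologically mixing and has a local product structure. The factor is written down directly, as a time change of a hyperbolic geodesic flow. The proof rests on Morse's shadowing theorem, Green's divergence of geodesic rays and elementary hyperbolic geometry. As an application, the space obtained by collapsing the strips of bi-asymptotic geodesics is always a 3-manifold.
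\end{abstract}

\section{Introduction}
Morse \cite{morse} proved that minimizing geodesics in the universal covering of a compact higher genus surface shadow hyperbolic geodesics. Gromov \cite{gromov} and Ghys \cite{ghys} turned this shadowing into maps between geodesic flows, which send orbits to orbits but do not preserve time. Gelfert and Ruggiero obtained time-preserving expansive factors by collapsing strips of bi-asymptotic geodesics, first for surfaces without focal points \cite{gr1} and then for surfaces without conjugate points whose Green bundles are continuous \cite{gr2}. Mamani \cite[Theorem 1.1]{mam} removed the hypothesis on Green bundles, and Mamani and Ruggiero \cite{mr} carried the method over to visibility manifolds. We give a simpler proof of Mamani's theorem, in the following sharper form.

\begin{teo}\label{main}
The geodesic flow $\phi_t$ of a compact higher genus surface $M$ without conjugate points has a time-preserving factor $\psi_t:X\to X$ with these properties.
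\begin{enumerate}
\item $X$ is a compact metric space homeomorphic to $T_1M$, so its topological dimension is three. The flow $\psi_t$ is a continuous time change of the geodesic flow of a metric of constant negative curvature on $M$.
\item $\psi_t$ is expansive, has a local product structure and is topologically mixing.
\end{enumerate}
\end{teo}

In \cite{mam} the dimension is shown to be at least two, and it is left open whether the quotient space is a manifold, or even three-dimensional. Our factor turns out to be the same one, which answers both questions.

\begin{cor}\label{quot}
The quotient flow of \cite{mam} is conjugate to $\psi_t$ by a time-preserving homeomorphism. In particular, its phase space is homeomorphic to $T_1M$.
\end{cor}

Mamani uses this factor to recover the uniqueness of the measure of maximal entropy, a theorem of Climenhaga, Knieper and War \cite{ckw}. We do not repeat that deduction.

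We describe where the simplification comes from. The proofs in \cite{mam,mr} start from an abstract quotient. They must build a basis of its topology, metrize it, estimate its dimension and compare its distance with the Sasaki distance. For this they use the horospherical foliations, the structure of strips and Eberlein's theory of visibility manifolds \cite{eb72,eb73}. We start instead from the hyperbolic unit tangent bundle, where topology, distance and orbits are already known, and only change the speed of the orbits. The new clock is an averaged Busemann function. Expansivity and the local product structure are then read off the hyperbolic plane. Mixing, which \cite{mam} takes from Eberlein, also gets a short direct proof.

The tools are not new. Averaging along orbits is the device used in \cite{gromov,ghys}, and goes back to Fuller \cite{fuller}. The coordinates in Section \ref{factor} are Hopf's. The passage from a H\"older cocycle at infinity to a time change is due to Ledrappier \cite{led} and Sambarino \cite{sam}; our cocycle is only assumed to be continuous. Cantrell, Mart\'inez-Granado and Reyes \cite{cmr} construct continuous time changes whose periods are the translation lengths of a given hyperbolic metric on the fundamental group. That statement concerns periods, and does not give a semi-conjugacy or a local product structure. The mixing argument follows Furstenberg's treatment of circle extensions \cite{fur} and the alternative of Anosov and Plante \cite{ano,plante}. The absence of eigenfunctions on which it ends is a fact attributed to Arnol'd \cite[\S23]{ano}.

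Section \ref{prel} collects the background. Section \ref{factor} constructs the factor, and Section \ref{dim} identifies it with the quotient of \cite{mam}. Section \ref{dyn} proves the dynamical properties.

\section{Preliminaries}\label{prel}

\subsection{Compact surfaces without conjugate points}
Throughout, $(M,g)$ is a smooth closed connected surface without conjugate points. Higher genus means negative Euler characteristic; $M$ need not be orientable. Let $\tilde M$ be the universal covering, $\Gamma$ the group of covering transformations and $d$ the lifted distance. Any two points of $\tilde M$ are joined by a unique geodesic, which is minimizing, and $d(\cdot,z)$ is smooth away from $z$. For $\theta\in T_1\tilde M$ we write $P\theta$ for its base point and $\gamma_\theta$ for its geodesic. A flow and its lift are denoted by the same letter.

\subsection{The hyperbolic geodesic flow}
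Fix a metric $g_0$ of constant negative curvature on $M$, scaled so that $g\le g_0\le L^2g$ for some $L\geq1$. Its distance on $\tilde M$ satisfies $d\le d_0\le Ld$. Let $S$ be the circle at infinity of $(\tilde M,g_0)$, so that $\tilde M\cup S$ is a closed disc, and let $S^{(2)}$ be the set of ordered pairs of distinct points of $S$.

Let $\tilde X$ be the unit tangent bundle of $(\tilde M,g_0)$ and $X=\tilde X/\Gamma$. Rescaling vectors identifies $X$ with $T_1M$. Let $h_s$ be the geodesic flow of $g_0$. A vector $v\in\tilde X$ determines a hyperbolic geodesic $c_v$ with endpoints $v^\pm=c_v(\pm\infty)$, and the pairs $(v^-,v^+)\in S^{(2)}$ label the orbits of $h_s$. We use the $\Gamma$-invariant distance
\[ D(v,w)=\max_{|s|\le1}d_0(c_v(s),c_w(s)) \]
on $\tilde X$ and the quotient distance $d_X$ on $X$. Since $\Gamma$ acts freely, properly and cocompactly, we can fix $r\in(0,1]$ with the following property.
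\begin{equation}\label{inj}
\text{If $D(v,w)\le 2r$, then the projections of $v$ and $w$ are at $d_X$-distance $D(v,w)$.}
\end{equation}
We need four standard facts.
\begin{enumerate}
\item[(H1)] $D(v,h_sv)=|s|$ and $D(v,-h_sv)\ge2$. A hyperbolic geodesic contained in a bounded neighborhood of another has the same image.
\item[(H2)] If $v^+=w^+$, then $D(h_sv,h_sw)\le D(v,w)$ for $s\ge0$, by convexity of $d_0$, and the distance from $h_sv$ to the orbit of $w$ tends to $0$ as $s\to+\infty$. The same holds in negative time if $v^-=w^-$.
\item[(H3)] $\Gamma$ acts minimally on $S$, and the periodic orbits of $h_s$ are dense in $X$.
\item[(H4)] A $\Gamma$-invariant open neighborhood of the diagonal in $\tilde X\times\tilde X$ contains $\{D\le\delta\}$ for some $\delta>0$, because $X$ is compact.
\end{enumerate}

\subsection{Morse's shadowing and Busemann functions}
The next two theorems are all that we quote about surfaces without conjugate points. The first is Morse's theorem together with its usual consequences at infinity; see also \cite[Theorem 2.3]{ckw} and \cite[III.H.1 and III.H.3]{bh}.

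\begin{teo}[\cite{morse,kli}]\label{morse}
There is $R>0$ such that the $g$-segment and the $g_0$-segment joining any two points of $\tilde M$ are at Hausdorff distance at most $R$, for both $d_0$ and $d$. Moreover:
\begin{enumerate}
\item Each $\gamma_\theta$ has distinct endpoints $\theta^\pm=\gamma_\theta(\pm\infty)\in S$, and is at Hausdorff distance at most $R$ from the hyperbolic geodesic with these endpoints. The map $\theta\mapsto(\theta^-,\theta^+)$ is a continuous surjection onto $S^{(2)}$.
\item If $\theta_n\to\theta$ and $t_n\to+\infty$, then $\gamma_{\theta_n}(t_n)\to\theta^+$.
\item $\theta^+=\eta^+$ if and only if $d(\gamma_\theta(t),\gamma_\eta(t))$ is bounded for $t\ge0$.
\end{enumerate}
\end{teo}

\begin{teo}[\cite{green}; see also {\cite[Remark 2.7]{ckw}}]\label{green}
If $\theta\ne\eta$ are unit vectors at the same point of $\tilde M$, then $d(\gamma_\theta(t),\gamma_\eta(t))\to\infty$ as $t\to+\infty$.
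\end{teo}

Fix $o\in\tilde M$ and put $\beta_z(p)=d(o,z)-d(p,z)$ for $p,z\in\tilde M$. This function is $1$-Lipschitz in $p$. The following lemma is known \cite[Corollary 2.18]{ckw}, and we include the argument. Our sign is opposite to the usual one, so that $\beta_\xi$ increases towards $\xi$.

\begin{lem}\label{bus}
The function $(z,p)\mapsto\beta_z(p)$ extends continuously to $(\tilde M\cup S)\times\tilde M$. For $\xi\in S$, $\alpha\in\Gamma$ and $\theta\in T_1\tilde M$:
\begin{enumerate}
\item $\beta_{\alpha\xi}(\alpha p)=\beta_\xi(p)+\kappa(\alpha,\xi)$, where $\kappa(\alpha,\xi)=\beta_{\alpha\xi}(\alpha o)$.
\item $\beta_{\theta^\pm}(\gamma_\theta(t))=\beta_{\theta^\pm}(P\theta)\pm t$.
\item $\beta_{\theta^+}+\beta_{\theta^-}$ attains its maximum over $\tilde M$ at every point of $\gamma_\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $z_n\in\tilde M$ tend to $\xi\in S$. The gradient of $\beta_{z_n}$ at a point $q$ is the unit vector at $q$ pointing to $z_n$. By Theorem \ref{morse}(2), any accumulation point $\theta$ of these vectors has $\theta^+=\xi$. By Theorems \ref{morse}(3) and \ref{green}, there is only one such $\theta$ at $q$. So the gradients converge pointwise to a vector field depending only on $\xi$. Integrating along the segment from $o$ to $p$, dominated convergence shows that $\beta_{z_n}(p)$ has a limit depending only on $\xi$ and $p$. The extension by these limits is continuous in $z$ and $1$-Lipschitz in $p$, hence jointly continuous.

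Item 1 holds with $z\in\tilde M$ in place of $\xi$, and passes to the limit. For the other items take $z_\pm=\gamma_\theta(\pm s)$ and let $s\to+\infty$. Item 2 follows because $\gamma_\theta$ is minimizing. Item 3 follows from $d(p,z_+)+d(p,z_-)\ge2s$, which is an equality for $p\in\gamma_\theta([-s,s])$.
\end{proof}

\subsection{Dynamical properties of continuous flows}
Let $\psi_t$ be a continuous flow on a compact metric space $(X,d_X)$. It is a \emph{time-preserving factor} of $\phi_t$ if $\chi\circ\phi_t=\psi_t\circ\chi$ for all $t$, for some continuous surjection $\chi:T_1M\to X$. It is \emph{topologically mixing} if any nonempty open sets $U,V$ satisfy $\psi_t(U)\cap V\ne\emptyset$ for all large $|t|$.

We call $\epsilon>0$ an \emph{expansivity constant} if the following holds. Whenever $\rho:\mathbb R\to\mathbb R$ is continuous, $\rho(0)=0$ and $d_X(\psi_tx,\psi_{\rho(t)}y)\le\epsilon$ for all $t$, we have $y=\psi_\tau x$ with $|\tau|\le\epsilon$. We will show that every small $\epsilon$ is such a constant. This gives expansivity both in the sense of \cite{mam} and in that of Bowen and Walters \cite{bw}.

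Let $W^{ss}(x)$ be the set of $y$ with $d_X(\psi_tx,\psi_ty)\to0$ as $t\to+\infty$, and $W^{ss}_\epsilon(x)$ the subset where this distance is at most $\epsilon$ for all $t\ge0$. Reversing time defines $W^{uu}(x)$ and $W^{uu}_\epsilon(x)$. The flow has a \emph{local product structure} if for each $\epsilon>0$ there is $\delta>0$ such that $d_X(x,y)\le\delta$ implies
\begin{equation}\label{lps}
W^{ss}_\epsilon(x)\cap W^{uu}_\epsilon(\psi_\tau y)\ne\emptyset\quad\text{for some }|\tau|\le\epsilon,
\end{equation}
and $\tau$ is unique when $\epsilon$ is small. Uniqueness can only be required for small $\epsilon$, as one sees by taking $x=y$ periodic and $\epsilon$ larger than its period.

\section{The factor flow}\label{factor}
A Busemann function of $g$ need not be monotone along a hyperbolic geodesic, but its average over a long window is. Put $T=L(2R+1)$ and define continuous functions on $\tilde X$ by
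\[ B^+(v)=\frac1T\int_0^T\beta_{v^+}(c_v(s))\,ds,\qquad f(v)=\frac{\beta_{v^+}(c_v(T))-\beta_{v^+}(c_v(0))}{T}. \]
Then $\frac{d}{ds}B^+(h_sv)=f(h_sv)$, and $f$ is $\Gamma$-invariant by Lemma \ref{bus}(1).

\begin{lem}\label{speed}
$1/T\le f\le1$.
\end{lem}
\begin{proof}
Let $p=c_v(0)$ and $q=c_v(T)$, so that $T/L\le d(p,q)\le T$. The upper bound holds because $\beta_{v^+}$ is $1$-Lipschitz. For $z=c_v(s)$ with $s>T$, the $g$-segment from $p$ to $z$ passes within $R$ of $q$. Hence
\[ \beta_z(q)-\beta_z(p)=d(p,z)-d(q,z)\ge d(p,q)-2R\ge1. \]
Letting $s\to+\infty$ gives the lower bound.
\end{proof}

Thus $B^+$ maps each orbit of $h_s$ bijectively onto $\mathbb R$, and
\[ H:\tilde X\to S^{(2)}\times\mathbb R,\qquad H(v)=(v^-,v^+,B^+(v)) \]
is a continuous bijection between 3-manifolds, hence a homeomorphism. We define the flow and the semi-conjugacy by
\[ \psi_t(v)=H^{-1}\big(v^-,v^+,B^+(v)+t\big),\qquad \tilde\chi(\theta)=H^{-1}\big(\theta^-,\theta^+,\beta_{\theta^+}(P\theta)\big). \]
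Equivalently, $\psi_tv=h_av$ where $\int_0^af(h_sv)\,ds=t$. So $\psi_t$ commutes with $\Gamma$ and descends to a continuous time change of $h_s$ on $X$. By (H1) and Lemma \ref{speed},
\begin{equation}\label{move}
|t|\le D(v,\psi_tv)\le T|t|.
\end{equation}

\begin{lem}\label{semi}
The map $\tilde\chi:T_1\tilde M\to\tilde X$ is continuous, surjective and $\Gamma$-equivariant, and $\tilde\chi\circ\phi_t=\psi_t\circ\tilde\chi$. Hence it descends to a map $\chi:T_1M\to X$ which makes $\psi_t$ a time-preserving factor of $\phi_t$.
\end{lem}
\begin{proof}
Continuity follows from Theorem \ref{morse}(1) and Lemma \ref{bus}, and the relation with the flows is Lemma \ref{bus}(2). The image meets every orbit by Theorem \ref{morse}(1), so $\tilde\chi$ is onto. By Lemma \ref{bus}(1), applying $\alpha\in\Gamma$ to $v$ and $\theta$ with $v^+=\theta^+$ adds the same number $\kappa(\alpha,\theta^+)$ to $B^+(v)$ and to $\beta_{\theta^+}(P\theta)$. This gives equivariance.
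\end{proof}

The construction favors the future. The next lemma restores the symmetry.

\begin{lem}\label{clock}
There is a continuous function $B^-$ on $\tilde X$ such that, for both signs,
\[ B^\pm(\psi_tv)=B^\pm(v)\pm t,\qquad B^\pm(\alpha v)=B^\pm(v)+\kappa(\alpha,v^\pm)\quad(\alpha\in\Gamma). \]
\end{lem}
\begin{proof}
Let $m(v)=\max_{\tilde M}(\beta_{v^+}+\beta_{v^-})$. By Lemma \ref{bus}(3) and Theorem \ref{morse}(1), this maximum exists and is attained within distance $R$ of $c_v(0)$. For $v$ in a compact set it can therefore be taken over a fixed compact subset of $\tilde M$, so $m$ is continuous. Put $B^-=m-B^+$. Lemma \ref{bus}(3) gives $B^\pm(\tilde\chi\theta)=\beta_{\theta^\pm}(P\theta)$ for both signs. Writing $v=\tilde\chi\theta$, the two identities follow from Lemma \ref{semi} and Lemma \ref{bus}(1),(2).
\end{proof}

By Lemma \ref{bus}(1), the formula $\alpha(\xi,s)=(\alpha\xi,s+\kappa(\alpha,\xi))$ defines an action of $\Gamma$ on $S\times\mathbb R$. Lemma \ref{clock} shows that the maps
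\[ \pi^\pm:\tilde X\to S\times\mathbb R,\qquad\pi^\pm(v)=(v^\pm,B^\pm(v)) \]
are equivariant. Their fibers will play the role of stable and unstable horocycles.

\section{Topological dimension of the quotient space}\label{dim}
The space $X$ is a closed 3-manifold by definition, so item 1 of Theorem \ref{main} is already proved. We now compare it with the quotient of \cite{mam}. This comparison is not used later.

\begin{proof}[Proof of Corollary \ref{quot}]
In \cite[Section 3]{mam}, two vectors are identified when they have lifts $\theta,\eta$ which lie on one stable horocycle and define bi-asymptotic geodesics. The first condition says that $\theta^+=\eta^+$ and $\beta_{\theta^+}(P\theta)=\beta_{\theta^+}(P\eta)$. By Theorem \ref{morse}(3), the second adds that $\theta^-=\eta^-$. Together they say that $\tilde\chi\theta=\tilde\chi\eta$. So the equivalence classes are the fibers of $\chi$, and $\chi$ induces a continuous bijection from the compact quotient space onto $X$. This is a homeomorphism, and it conjugates the flows.
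\end{proof}

\section{Topological dynamics of the factor flow}\label{dyn}
It remains to prove item 2 of Theorem \ref{main}.

\begin{lem}\label{exp}
Every $\epsilon\in(0,r]$ is an expansivity constant for $\psi_t$.
\end{lem}
\begin{proof}
Suppose that $d_X(\psi_tx,\psi_{\rho(t)}y)\le\epsilon$ for all $t$, and choose lifts $v,w$ of $x,y$ with $D(v,w)\le\epsilon$. By \eqref{inj}, the continuous function $t\mapsto D(\psi_tv,\psi_{\rho(t)}w)$ takes no value in $(\epsilon,2r]$, so it never exceeds $\epsilon$. By (H1), $c_v$ and $c_w$ have the same image, and also the same orientation since $D(v,w)<2$. Hence $w=\psi_\tau v$ for some $\tau$, and $|\tau|\le\epsilon$ by \eqref{move}.
\end{proof}

\subsection{Local product structure}

\begin{lem}\label{contr}
For every $\epsilon>0$ there is $\delta>0$ with the following property. If $\pi^+(v)=\pi^+(w)$, then $D(\psi_tv,\psi_tw)\le\epsilon$ for all large $t$, and for all $t\ge0$ if $D(v,w)\le\delta$. The same holds for $\pi^-$ in negative time.
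\end{lem}
\begin{proof}
The pairs $(u,u')$ such that $u^+\ne u'^+$ or $|B^+(u)-B^+(u')|<\epsilon/(2T)$ form an open neighborhood of the diagonal, which is $\Gamma$-invariant by Lemma \ref{clock}. Take $\delta\le\epsilon/2$ given by (H4).

Suppose that $D(\psi_tv,w')\le\delta$ for some $w'$ in the orbit of $w$. By (H2), this happens for all large $t$, and for all $t\ge0$ if $D(v,w)\le\delta$. Since $B^+(\psi_tw)=B^+(\psi_tv)$, we have $\psi_tw=\psi_\sigma w'$ with
\[ |\sigma|=|B^+(\psi_tv)-B^+(w')|<\epsilon/(2T). \]
By \eqref{move}, $D(\psi_tv,\psi_tw)\le\delta+T|\sigma|\le\epsilon$. For $\pi^-$, replace $B^+$ by $B^-$ and reverse time.
\end{proof}

\begin{lem}\label{prod}
The flow $\psi_t$ has a local product structure.
\end{lem}
\begin{proof}
For $v,w\in\tilde X$ with $w^-\ne v^+$, put
\[ z=H^{-1}(w^-,v^+,B^+(v)),\qquad\tau=B^-(w)-B^-(z). \]
Then $\pi^+(z)=\pi^+(v)$ and $\pi^-(z)=\pi^-(\psi_\tau w)$. Both $z$ and $\tau$ are continuous in $(v,w)$. By Lemma \ref{clock}, $z$ is equivariant and $\tau$ is invariant. On the diagonal, $z=v$ and $\tau=0$.

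Given $\epsilon>0$, let $\delta'$ be given by Lemma \ref{contr} for both signs. By (H4) there is $\delta>0$ such that $D(v,w)\le\delta$ implies
\[ w^-\ne v^+,\qquad D(z,v)<\delta',\qquad D(z,\psi_\tau w)<\delta',\qquad|\tau|<\epsilon. \]
If $d_X(x,y)\le\delta$, apply this to lifts $v,w$ with $D(v,w)\le\delta$. By Lemma \ref{contr}, the projection of $z$ belongs to the intersection in \eqref{lps}.

For uniqueness, let $\epsilon\le r/(4T^2)$ and suppose that $z_i\in W^{ss}_\epsilon(x)\cap W^{uu}_\epsilon(\psi_{\tau_i}y)$ with $|\tau_i|\le\epsilon$, for $i=1,2$. Then
\[ d_X(\psi_tz_1,\psi_tz_2)\le2\epsilon+2T\epsilon\le r/T\quad\text{for all }t\in\mathbb R, \]
so $z_2=\psi_\sigma z_1$ with $|\sigma|\le r/T$ by Lemma \ref{exp}. By \eqref{inj} and \eqref{move}, for $|s|\le r/T$ the map $\psi_s$ moves every point of $X$ by at least $|s|$. As $z_1$ and $z_2$ are asymptotic in the future, $\sigma=0$. Then $\psi_{\tau_1}y$ and $\psi_{\tau_2}y$ are asymptotic in the past, and the same remark gives $\tau_1=\tau_2$.
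\end{proof}

\subsection{Topological mixing}
Mixing passes to factors, so one could finish as in \cite{mam}, by quoting that $\phi_t$ is mixing. The following argument avoids that result.

\begin{lem}\label{min}
For every $\ell>0$, the action of $\Gamma$ on the torus $Z=S\times(\mathbb R/\ell\mathbb Z)$ is minimal.
\end{lem}
\begin{proof}
Let $A\subset Z$ be a minimal set, and write $A+t$ for its translate in the second coordinate. Translations commute with $\Gamma$, so the sets $A+t$ are minimal, and any two are equal or disjoint. They cover $Z$, because $A$ projects onto $S$ by (H3). The group $G=\{t\in\mathbb R:A+t=A\}$ is closed and contains $\ell$. If $G=\mathbb R$, then $A=Z$ as required.

Otherwise $G=c\mathbb Z$ with $c>0$. Define $e:Z\to\mathbb R/c\mathbb Z$ by $e=t$ on $A+t$. This map is $\Gamma$-invariant, and it is continuous because its graph is compact. So $e\circ\pi^+\circ\tilde\chi$ descends to a continuous map
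\[ E:T_1M\to\mathbb R/c\mathbb Z\quad\text{with}\quad E(\phi_t\theta)=E(\theta)+t. \]
Lifting $E$ to a double cover if necessary, we may assume that $M$ is oriented. Let $u(\theta)\in\mathbb R$ be the increment of a real lift of $E$ along the positive half-turn from $-\theta$ to $\theta$. Then $u$ is continuous and $u(\theta)\equiv E(\theta)-E(-\theta)$ modulo $c$. Since $-\phi_t\theta=\phi_{-t}(-\theta)$, we get $u(\phi_t\theta)-u(\theta)\equiv2t$ modulo $c$. By continuity in $t$ this is an equality, which is impossible because $u$ is bounded.
\end{proof}

\begin{lem}\label{mix}
The flow $\psi_t$ is topologically mixing.
\end{lem}
\begin{proof}
Let $U,V\subset X$ be nonempty open sets. By (H3), $V$ contains a periodic point $p$ of $\psi_t$, of period $\ell$ say. We claim that $U$ meets $W^{ss}(y)$ for every $y$ in the orbit of $p$. Let $\tilde U\subset\tilde X$ be the preimage of $U$, and let $w$ be a lift of $y$. The map $\pi^+$ is open, being $H$ followed by a coordinate projection. So the image of $\pi^+(\tilde U)$ in $Z$ is nonempty, open and invariant, and by Lemma \ref{min} it is all of $Z$. Hence $\pi^+(v)=\pi^+(\psi_{k\ell}w)$ for some $v\in\tilde U$ and $k\in\mathbb Z$. Since $\psi_{k\ell}y=y$, Lemma \ref{contr} proves the claim.

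Suppose that $\psi_{t_n}(U)\cap V=\emptyset$ for a sequence $t_n\to+\infty$. We may assume that $t_n\to s$ modulo $\ell$. Choose $x\in U\cap W^{ss}(\psi_{-s}p)$. Then $d_X(\psi_{t_n}x,\psi_{t_n-s}p)\to0$ and $\psi_{t_n-s}p\to p$. So $\psi_{t_n}x\in V$ for large $n$, a contradiction. Exchanging $U$ and $V$ deals with negative times.
\end{proof}

Lemmas \ref{semi}, \ref{exp}, \ref{prod} and \ref{mix} complete the proof of Theorem \ref{main}.

\end{document}
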